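\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathsf I}
\newcommand{\hh}{\mathsf h}
\newcommand{\ff}{\mathbf f}
\newcommand{\jj}{\mathbf j}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sav}{\mathrm{Sing}_{\mathrm{av}}}
\newcommand{\VWA}{\mathrm{VWA}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

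\title[Inheritance of codimension]{Singular vectors, bounded orbits and the inheritance of codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A set $E\subset\R^n$ defined by a diophantine condition has no visible reason to favor any particular curve or fractal $M$. So if $E$ is small in $\R^n$, one expects $E\cap M$ to be equally small in $M$. Much is known when size means measure. This paper treats dimension, where the expected statement is
\begin{equation}\label{expected}
\dim(E\cap M)\le\max\{0,\ \dim M+\dim E-n\}.
\end{equation}

Throughout, $n\ge2$. A vector $x\in\R^n$ is {\em singular\/} if for every $\delta>0$ the system
\begin{equation}\label{sing}
\|qx-p\|<\delta T^{-1/n},\qquad 0<q<T
\end{equation}
has a solution $(p,q)\in\Z^n\times\Z$ for all large $T$. It is {\em singular on average\/} if for every $\delta>0$ the set of $k\in\N$ for which \eqref{sing} is solvable with $T=2^k$ has density one. The resulting sets $\Sing\subset\Sav$ both have codimension $n/(n+1)$ \cite{C,CC,KKLM}. We write $\VWA$ for the set of {\em very well approximable\/} vectors, those for which $\|qx-p\|<q^{-1/n-\vre}$ has infinitely many solutions for some $\vre>0$.

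Kleinbock and Weiss \cite{KW} proved that $\Sing$ is null for every friendly measure. Their main examples live on submanifolds and on self-similar sets, and we treat these together. Call $M\subset\R^n$ {\em smoothly self-similar\/} if $M=\ff(J)$, where $J\subset\R^k$ is the attractor of finitely many contracting similarities satisfying the open set condition, and $\ff$ is a $C^2$ immersion of a neighborhood of $J$ into $\R^n$. A cube is self-similar, so every $C^2$ submanifold is a countable union of such sets. We assume no curvature, no irreducibility, and nothing about the contraction ratios. Hausdorff and packing dimension are denoted by $\dim_H\le\dim_P$.

\begin{thm}\label{thm:sing}
Let $n+1$ be prime, and let $M\subset\R^n$ be a $C^2$ submanifold or a smoothly self-similar set, of dimension $d$. Then
$$\dim_P\big(M\cap\Sav\sm\VWA\big)\le\max\Big\{0,\ d-\frac n{n+1}\Big\}.$$
\end{thm}

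The bound is $1/3$ for every plane curve. For the square $\mathcal C\times\mathcal C$ of Cantor's ternary set it is $\log4/\log3-2/3=0.595\ldots$. The theorem is false if $\VWA$ is not removed: rational lines consist of singular vectors, and $\mathcal C\times\{0\}$ has dimension $0.630\ldots$.

For badly approximable vectors nothing has to be removed. Put
$$\Bad(c)=\Big\{x\in\R^n:\ \liminf_{q\to\infty}q^{1/n}\min_{p\in\Z^n}\|qx-p\|_\infty\ge c\Big\}.$$

\begin{thm}\label{thm:bad}
Let $n$, $M$ and $d$ be as in Theorem \ref{thm:sing}. For all $0<c'<c$,
$$\dim_P\big(M\cap\Bad(c)\big)\le\max\big\{0,\ d+\dim_H\Bad(c')-n\big\}.$$
\end{thm}

Both theorems follow from one principle, Theorem \ref{thm:main}, which transfers covering estimates from $\R^n$ to $M$ with no loss of codimension. We also show that Theorem \ref{thm:sing} is sharp on every analytic nondegenerate manifold.

\begin{thm}\label{thm:lower}
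Let $M\subset\R^n$ be a connected real analytic submanifold of dimension $d$ which lies in no affine hyperplane. Then
$$\dim_H\big(M\cap\Sav\sm\VWA\big)\ge d-\frac n{n+1}.$$
Hence, if $n+1$ is prime, the Hausdorff and packing dimensions of this set both equal $d-n/(n+1)$.
\end{thm}

In \S\ref{dyn} we pass to a diagonal flow on the space of lattices, and in \S\ref{inher} we discuss earlier work and state the transfer principle. Its proof has three parts. In \S\ref{info} we study the linear map $A$ which describes how a magnified piece of $M$ is positioned relative to the lattice, and show that it carries no information about the future of the trajectory. In \S\ref{escape} we show that neither the future nor the past concentrates near a hyperplane. This is the only arithmetic step, and the only place where primality is used. In \S\ref{holo} we deduce that $A$ fills up cosets of $\SL(n,\R)$. Thus $M$ behaves as if it had been placed at random, and \eqref{expected} follows by counting. Theorem \ref{thm:lower} is proved in \S\ref{construct}.

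\section{Trajectories and thin sets}\label{dyn}

Let $G=\SL(n+1,\R)$ and $\Gamma=\SL(n+1,\Z)$. Logarithms are to base $2$. Put
$$\tau(x)=\begin{pmatrix}\Id&x\\0&1\end{pmatrix},\qquad \bar\tau(x)=\tau(x)\Gamma,\qquad g_t=2^{t/(n+1)}\diag(1,\dots,1,2^{-t}),$$
so that $g_t\tau(x)g_{-t}=\tau(2^tx)$. View $G/\Gamma$ as the space of unimodular lattices, and let $K_\vre$ be the compact set of lattices with no nonzero vector of supremum norm less than $\vre$. Put $\Delta(y)=\min\{\log\|h\|:h\Gamma=y\}$. By reduction theory, $1+\Delta(y)$ is comparable to $1+\log(1/\vre)$, where $\vre$ is the length of a shortest vector of $y$. For $Z\subset G/\Gamma$ let
$$E(Z)=\{x\in\R^n:\ g_t\bar\tau(x)\in Z\text{ for all large }t\}.$$
We need three standard instances of Dani's correspondence \cite{Da,KM,KKLM}:
\begin{itemize}
\item $x\in\Sav$ if and only if $\{t\ge0:g_t\bar\tau(x)\in K_\vre\}$ has density zero for every $\vre>0$;
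\item $x\notin\VWA$ if and only if $\Delta(g_t\bar\tau(x))=o(t)$;
\item if $c'<c$ and $\vre=c'^{\,n/(n+1)}$, then $\Bad(c)\subset E(K_\vre)\subset\Bad(c')$.
\end{itemize}

Call a Borel set $Z\subset G/\Gamma$ {\em $\sigma$-thin\/} if for every $\vre>0$ there is $\eta>0$ such that, for all large $T$ and all $y$ with $\Delta(y)\le\eta T$, the set
\begin{equation}\label{thin}
\big\{u\in[0,1]^n:\ |\{t\in[0,T]:g_t\tau(u)y\notin Z\}|\le\eta T\big\}
\end{equation}
can be covered by $2^{(\sigma+\vre)T}$ balls of radius $2^{-T}$. Replacing the cube by a fixed ball gives the same notion.

\begin{prop}\label{prop:cusp}
If $\sigma>n^2/(n+1)$, then the complement of some compact set is $\sigma$-thin.
\end{prop}

\begin{proof}
In our normalization, \cite[Theorem 1.5 and Remark 1.6]{KKLM} say the following. For every large $l$ there is a compact $Q$ such that, for all $y$, $k\in\N$ and $\theta\in(0,1)$, the set of $u$ in the unit ball with $g_{il}\tau(u)y\notin Q$ for at least $\theta k$ indices $1\le i\le k$ is covered by
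$$2^{O(1+\Delta(y))}\,l^{3k}\,2^{(n-\theta n/(n+1))lk}$$
balls of radius $2^{-lk}$. Take $l$ with $3(\log l)/l<\sigma-n^2/(n+1)$, and let $Z$ be the complement of $\bigcup_{0\le t\le l}g_{-t}Q$. Now apply the estimate with $k=\lfloor T/l\rfloor$ and $\theta=1-2\eta$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $Z$ be compact, $O\supset Z$ open, and $\sigma>\dim_HE(O)$. Then $Z$ is $\sigma$-thin.
\end{prop}

\begin{proof}
We first show that the compact set
$$E_y=\{u\in[0,1]^n:g_t\tau(u)y\in Z\text{ for all }t\ge0\}$$
has $\dim_HE_y\le\dim_HE(O)$. Let $u_0\in E_y$. Expanding closed horospheres become dense, so $\tau(u_0)y=e\,g_{t_0}\bar\tau(x_0)$ for some $t_0,x_0$ and some $e\in G$ as close to the identity as we wish. For $u$ near $u_0$ write $\tau(u-u_0)e=q(u)\tau(\psi(u))$, with $q(u)$ block lower triangular and $\psi$ a local diffeomorphism. The elements $g_tq(u)g_{-t}$, $t\ge0$, stay close to the identity. Hence $x_0+2^{-t_0}\psi(u)\in E(O)$ for $u\in E_y$ near $u_0$, as required.

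Next, there are $T_0,c>0$ such that for every $y$ the unit cube has a partition into dyadic cubes of levels between $1$ and $T_0$, each called good or bad, with these properties:
\begin{itemize}
\item the side lengths of the good cubes satisfy $\sum|Q|^\sigma\le1/2$;
\item for $u$ in a bad cube, $|\{t\in[0,T_0]:g_t\tau(u)y\notin Z\}|\ge c$.
\end{itemize}
Indeed, for a single $y$ choose good cubes covering a neighborhood of $E_y$. The second property then holds by compactness, and it persists for nearby $y$. For $y$ outside a large compact set, declare all cubes of level one bad. A finite subcover gives uniform constants.

Now iterate: subdivide a cube of level $k$ with lower corner $u_Q$ according to the partition for $g_k\tau(u_Q)y$, and stop once the level is at least $T$. Give each cube the weight $|Q|^\sigma\theta^{b}$, where $b$ is the number of bad steps leading to it. If $\theta=2^{-nT_0-1}$, the total weight never exceeds $1$. A final cube which meets \eqref{thin} has $b=O(\eta T+1)$. So there are at most $2^{\sigma T+O(\eta T+1)}$ such cubes.
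\end{proof}

\section{The inheritance problem for dimension}\label{inher}

For almost every translate of $M$, inequalities like \eqref{expected} are classical, and they are best possible when $M$ ranges over all similar copies of a set \cite[Chapter 8]{Fa}. The difficulty is to treat one given $M$. The model case is Furstenberg's conjecture \cite{Fu} on intersections of $\times2$- and $\times3$-invariant sets. It was proved by Shmerkin \cite{Sh} and Wu \cite{Wu}; see \cite{SU} for non-homogeneous systems. For the sets of \S1, the closest results known to us are the following.
\begin{itemize}
\item[(a)] Singular vectors are null for friendly measures \cite{KW}, and badly approximable vectors are null for irreducible self-similar measures (Simmons and Weiss \cite{SW}).
\item[(b)] Khalil \cite{Kh} bounded the dimension of $\Sing$ on self-similar sets. For $\mathcal C\times\mathcal C$, the subject of \cite[Problem 6]{BCC}, his bound is $\frac23\cdot\frac{\log4}{\log3}=0.841\ldots$. Aggarwal and Ghosh \cite{AG} treated weights and packing dimension.
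\item[(c)] Shah and Yang \cite{SY} bounded the dimension of $\Sing$ on an affine subspace in terms of its diophantine exponent.
\item[(d)] Totally irrational singular vectors on manifolds and fractals are constructed in \cite{KW,KMW}. Kim and Park \cite{KP} give the lower bound $0.140\ldots$ for their dimension in $\mathcal C\times\mathcal C$.
\end{itemize}
The bounds in (b) and (c) come from height functions adapted to $M$. We use a height function only on $\R^n$, through Proposition \ref{prop:cusp}, and then transfer the result.

\begin{thm}\label{thm:main}
Let $n+1$ be prime and let $M\subset\R^n$ be smoothly self-similar of dimension $d$. Let $Z\subset G/\Gamma$ be Borel, and suppose that $\mathcal OZ$ is $\sigma$-thin for some open neighborhood $\mathcal O$ of the identity in $G$. Let $E$ be the set of $x\in M\sm\VWA$ for which $\{t\ge0:g_t\bar\tau(x)\in Z\}$ has density one. Then
$$\dim_PE\le\max\{0,\ d+\sigma-n\}.$$
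\end{thm}

Together with Proposition \ref{prop:compact}, applied to a compact neighborhood of $Z$ in $O$, this gives:

\begin{cor}\label{cor:compact}
For $n$ and $M$ as above, every compact $Z\subset G/\Gamma$ and every open $O\supset Z$,
$$\dim_P\big(M\cap E(Z)\big)\le\max\{0,\ d+\dim_HE(O)-n\}.$$
\end{cor}

\begin{proof}[Proof of Theorems \ref{thm:sing} and \ref{thm:bad} assuming Theorem \ref{thm:main}]
By countable stability we may take $M$ smoothly self-similar. Let $\sigma>n^2/(n+1)$. By Proposition \ref{prop:cusp}, Theorem \ref{thm:main} applies when $Z$ is the complement of a large compact set, and then $E\supset M\cap\Sav\sm\VWA$. This proves Theorem \ref{thm:sing}. For Theorem \ref{thm:bad}, take $c'^{\,n/(n+1)}=\vre'<\vre<c^{n/(n+1)}$ and apply Corollary \ref{cor:compact} to $K_\vre$ and the interior of $K_{\vre'}$.
\end{proof}

\section{Information along trajectories}\label{info}

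From here to the end of \S\ref{holo} we suppose that Theorem \ref{thm:main} fails, and fix $s$ with
\begin{equation}\label{contra}
\dim_PE>s>\max\{0,\ d+\sigma-n\}.
\end{equation}
As in the method of Furstenberg \cite{Fu}, developed in \cite{HS,Wu}, we look at a random point of $E$ at a random scale. The trajectories may diverge, so there need be no limit measure on $G/\Gamma$. We pass to the limit in an ultraproduct instead.

\subsection*{The probability space}
Extend the similarities $\phi_i$ defining $J$ from $\R^k$ to $\R^n$. After replacing $J$ by one of its small pieces, we may extend $\ff$ to a $C^2$ diffeomorphism near a closed ball containing $J$. For a word $w$, let $\rho_wO_w$ be the linear part of $\phi_w$, with $O_w$ orthogonal. Fix an infinite code for each $x\in M$, and let $w_t=w_t(x)$ be its shortest prefix with $\rho_{w_t}\le2^{-t}$.

In any countable cover of $E$, some member has upper box dimension greater than $s$. So for each $j\in\N$ there are an integer $N_j\ge j$ and a finite set $E_j\subset E$ of at least $2^{sN_j}$ points with distinct words $w_{N_j}$, such that every $x\in E_j$ satisfies
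\begin{equation}\label{sublinear}
\begin{gathered}
\max_{0\le t\le N_j}\Delta(g_t\bar\tau(x))\le N_j/j,\\
|\{t\in[0,N_j]:g_t\bar\tau(x)\notin Z\}|\le N_j/j.
\end{gathered}
\end{equation}
Let $\Omega$ be a nonprincipal ultraproduct of the sets $E_j\times\{0,\dots,N_j-1\}$, with the uniform internal probability $\PP$. Its points are pairs $\omega=(x,t)$, and $j$, $N$ now denote infinite hyperintegers. We use transfer, overspill and countable saturation. The expressions ``almost surely'' and ``positive measure'' refer to the Loeb measure \cite{Lo}. Every measurable set contains internal subsets of nearly the same measure.

Choose a hyperinteger $m$, divisible by all standard positive integers, such that $m/N$ and $N/(jm)$ are infinitesimal. Write $o(m)$ for an infinitesimal multiple of $m$, and call a number, vector or matrix {\em moderate\/} if its norm is at most $2^{o(m)}$. The letters $a,b$ denote standard positive rationals. Let $S^{\pm a}(x,t)=(x,t\pm am\bmod N)$; these maps preserve $\PP$. We always disregard the null set where $t$ is within $\sqrt{mN}$ of $0$ or $N$. For a point $z$ of a Euclidean space, or of a projective space embedded in one, $z_a$ is the dyadic cell of side $2^{-am}$ containing $z$.

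For internal functions $Y,Y'$, where $Y$ takes at most $2^{O(m)}$ values, define
$$\I(Y|Y')(\omega)=\operatorname{st}\Big(-\frac1m\log\PP\big(Y=Y(\omega)\mid Y'=Y'(\omega)\big)\Big),$$
and define $\I(Y)$ similarly. On any internal hyperfinite probability space, the following hold almost surely.
\begin{itemize}
\item[(I1)] $\I(Y,Y''|Y')=\I(Y|Y')+\I(Y''|Y,Y')$.
\item[(I2)] $\I(Y|Y',Y'')\le\I(Y|Y')$.
\item[(I3)] If, on an internal set, $Y$ takes at most $2^{cm+o(m)}$ values for each value of $Y'$, then $\I(Y|Y')\le c$ on that set.
\end{itemize}
Rule (I1) is an identity, and (I3) is a union bound. Rule (I2) follows from Markov's inequality, because $\PP(Y|Y')/\PP(Y|Y',Y'')$ has mean at most $1$.

Say that $Y'$ {\em determines\/} $Y$ if $Y$ takes moderately many values for each value of $Y'$. In that case, adding $Y$ to a list which contains $Y'$ changes no information function. All relations between information functions are meant almost surely.

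\subsection*{Past and future}
Let $h=h(\omega)\in G$ be a representative of $g_t\bar\tau(x)$ of least norm. By \eqref{sublinear}, $h^{\pm1}$ are moderate. Write $\R^{n+1}=\R^n\oplus\R e_0$, and put
$$\xi=h^{-1}(\R e_0),\qquad\ell=h^{-1}(\R^n).$$
We regard $\ell$ as a point of the dual projective space. Let $\zeta\in J$ be the point whose code follows $w_t$ in the code of $x$, so that $x=\ff(\phi_{w_t}\zeta)$. Define $\gamma_a\in\Gamma$, a word $\jj_a$, and $Y_a$ by
$$g_{am}h=(h\circ S^a)\gamma_a,\qquad w_{t+am}=w_t\jj_a,\qquad Y_a=(\gamma_a,\jj_a).$$
Then $\gamma_a\xi=\xi\circ S^a$ and $\gamma_a\ell=\ell\circ S^a$. Also $\|\gamma_a\|\|\gamma_a^{-1}\|\le2^{am+o(m)}$ and $2\|\gamma_a^{\pm1}\|\le2^{am}$. The word $\jj_a$ takes $O(2^{dam})$ values. By the open set condition, $\jj_a$ and $\zeta_a$ determine each other.

\begin{lem}\label{lem:coding}
Each of $\gamma_a$, $\xi_a$ and $\ell_a\circ S^a$ determines the other two.
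\end{lem}

\begin{proof}
Let $T=am$, and let a prime denote composition with $S^a$. The matrix $\gamma_a^{-1}=h^{-1}g_{-T}h'$ is proportional to $h^{-1}e_0e_0^{\top}h'+O(2^{-T+o(m)})$. The main term has image $\xi$, kernel $\ell'$ and norm at least $2^{-o(m)}$. So $\gamma_a$ determines $\xi_a$ and $\ell'_a$.

Conversely, mark the data of a second sample point by a star. If $\xi_a=\xi_a^*$, the upper right block of $k=h(h^*)^{-1}$ has norm at most $2^{-T+o(m)}$. Then $g_Tkg_{-T}$ is moderate, and hence so is the integer matrix $\gamma_a(\gamma_a^*)^{-1}$. If the cells $\ell'_a$ agree, the same argument with the lower left block of $h'(h'^*)^{-1}$ shows that $\gamma_a^{-1}\gamma_a^*$ is moderate.
\end{proof}

\subsection*{Frames}
The matrix $B=2^t\ff'(\phi_{w_t}\zeta)\rho_{w_t}O_{w_t}$ and its inverse are bounded. Put $F=h^{-1}\diag(B,1)$. The definitions give
\begin{equation}\label{cocycle}
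F\circ S^a=2^{nam/(n+1)}\,\gamma_a\,F\,\diag(\rho_{\jj_a}O_{\jj_a},1).
\end{equation}
Choose an internal function $F_0$ with moderately many values such that $F_0^{-1}F$ is infinitesimally close to the identity. Up to scalars, factor this matrix in two ways:
$$F_0^{-1}F\ \propto\ \begin{pmatrix}\Id&0\\\lambda&1\end{pmatrix}\begin{pmatrix}A&z\\0&1\end{pmatrix}\ \propto\ \begin{pmatrix}A^+&v\\0&1\end{pmatrix}\begin{pmatrix}\Id&0\\ *&1\end{pmatrix}.$$
Multiplying out, we find
\begin{equation}\label{Phi}
z=\frac v{1-\lambda v},\qquad A^+=\Phi(v,\lambda)A,\qquad\Phi(v,\lambda)=(1-\lambda v)(\Id-v\lambda).
\end{equation}
The column $v$ and the row $\lambda$ are affine coordinates of $F_0^{-1}\xi$ and $F_0^{-1}\ell$.

Suppose two sample points have the same $(t,w_t)$. Since $\ff$ is $C^2$, we have $2^t(x-x^*)=B(\zeta-\zeta^*)+O(2^{-t})$ and $B=B^*+O(2^{-t})$. Moreover $h\Gamma=\tau(2^t(x-x^*))h^*\Gamma$. Hence $F\tau(\zeta)=\gamma F^*\tau(\zeta^*)+O(2^{-t/2})$ for a moderate $\gamma\in\Gamma$. As $t/m$ is infinite, it follows that
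\begin{equation}\label{cylinder}
(t,w_t)\ \text{ determines }\ \lambda_a,\ A_a\ \text{ and }\ (z+A\zeta)_a\quad\text{for every }a.
\end{equation}

\begin{lem}\label{lem:linear}
We can choose $m$ so that, for all $a$,
$$\I(\gamma_a)=a\hh,\qquad\I(Y_a)=a\mathsf g,\qquad\I(\jj_a|t,w_t)=a\mathsf s,$$
where the functions $\hh,\mathsf g,\mathsf s$ are invariant under every $S^a$. Moreover $\mathsf s\le\hh\le\sigma$ and $\mathsf g\le\sigma+d$, and $\mathsf s\ge s$ on a set of positive measure.
\end{lem}

\begin{proof}
For integer $a$, each left-hand side is a subadditive cocycle over $S^1$, by (I1) and (I2). By Kingman's theorem, its quotient by $a$ converges almost surely to an invariant function. So if $m$ is replaced by $k!\,m$ with $k$ large and standard, any finitely many of the required equalities hold up to a small error outside a small set. By saturation, there is a hyperinteger $k$ with $k!\le\sqrt{N/m}$ for which all of them hold almost surely. We use $k!\,m$ from now on.

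By \eqref{cylinder}, $(t,w_t,\xi_1)$ determines $\zeta_1$. Thus $\mathsf s\le\hh$.

Split $\Omega$ into moderately many classes, in each of which $h=q\tau(u)h_0$ with $h_0$ fixed, $q$ block lower triangular, and $q,\tau(u)$ infinitesimally close to the identity. By \eqref{sublinear}, $g_{t'}\tau(u)h_0\Gamma\in\mathcal OZ$ for all $t'\in[0,m]$ outside a set of length $o(m)$. Since $\xi=h_0^{-1}\tau(-u)\R e_0$, thinness and (I3) give $\hh=\I(\xi_1)\le\sigma$. Hence $\mathsf g\le\sigma+d$.

Finally, let $H$ denote Shannon entropy. The mean of $-\frac1m\log\PP(\jj_1|t,w_t)$ is
$$\frac1{mN}\sum_{t<N}\big(H(w_{t+m})-H(w_t)\big)\ge\frac{sN-O(m)}N.$$
This variable has exponential tails, so $\mathsf s$ has mean at least $s$.
\end{proof}

For a given $a$, define the {\em future\/} and the {\em past\/} by
$$Y^+=(Y_a,v_a),\qquad Y^-=(Y_a\circ S^{-a},\lambda_a).$$
By Lemma \ref{lem:coding}, $\I(Y^\pm)=a\mathsf g$. The next lemma is a coarse form of the invariance principle of Ledrappier and Avila--Viana \cite{Le,AV}.

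\begin{lem}\label{lem:inv}
$\I(Y^+|Y^-,A_a)=\I(Y^+)$ and $\I(Y^-|Y^+,A^+_a)=\I(Y^-)$.
\end{lem}

\begin{proof}
Put $\Sigma=(Y^-,A_a)$ and $\delta=2^{-am}$. We claim that $(\Sigma,Y_a)$ determines $\Sigma\circ S^a$. For two sample points with the same $F_0$, the pairs $(\lambda,A)$ agree up to $O(\delta)$ exactly when
$$F^{-1}F^*\ \propto\ \begin{pmatrix}\Id+O(\delta)&*\\O(\delta)&1\end{pmatrix}.$$
If they also have the same $Y_a$, then by \eqref{cocycle} the shift $S^a$ conjugates this matrix by $\diag(\rho_{\jj_a}O_{\jj_a},1)$. This conjugates the upper left block orthogonally and contracts the lower left block. Since $F_0$ and $F_0\circ S^a$ take moderately many values, the claim follows. By (I1) and (I2),
$$ka\mathsf g=\I(Y_{ka})\le\I(\Sigma)+\sum_{0\le i<k}\I(Y_a|\Sigma)\circ S^{ia}.$$
Integrate and let $k\to\infty$. We find that the mean of $\I(Y_a|\Sigma)$ is at least that of $a\mathsf g$. But $\I(Y_a|\Sigma)\le a\mathsf g$, so equality holds almost surely.

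For the second identity reverse time. Closeness of the pairs $(v,A^+)$ means that the upper left block is $\Id+O(\delta)$ and the upper right block is $O(\delta)$, and $S^{-a}$ contracts the latter block.
\end{proof}

\section{Escaping from hyperplanes}\label{escape}

For a subspace $W\subset\R^{n+1}$, let $\pi_W$ be the orthogonal projection onto it. For subspaces of equal dimension put $\dist(W,W')=\|\pi_W-\pi_{W'}\|$. For a line $\xi$, let $\dist(\xi,W)$ be the distance from a unit vector of $\xi$ to $W$. A prime again denotes composition with $S^a$.

\begin{lem}\label{lem:irred}
Let $\Omega_0\subset\{\hh>0\}$ be internal, of positive measure. Let $W$ be an internal function taking moderately many values, all subspaces of a fixed dimension between $1$ and $n$. Then there is no $b$ such that, for all small $a$,
\begin{equation}\label{almostinv}
\dist(\gamma_aW,W')\le2^{-bm}\quad\text{almost surely on }\Omega_0\cap S^{-a}\Omega_0.
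\end{equation}
\end{lem}

\begin{proof}
Suppose there is such a $b$. For a matrix $X$ put
$$|X|_{W_2,W_1}=\|X\|+2^{bm}\|(1-\pi_{W_2})X\pi_{W_1}\|,\qquad|X|_W=|X|_{W,W}.$$
These norms are submultiplicative under composition. Let $\mathcal A(W)$ be the span over ${}^*\Q$ of the integer matrices $X$ with $|X|_W$ moderate. It is a unital algebra, with a basis of such matrices. It is not the full matrix algebra. Otherwise, by Cramer's rule, $|X|_W$ would be moderate for every matrix unit $X$, which is impossible because $W$ is proper and nonzero.

The least value of $|X|_W$ over integer matrices $X\notin\mathcal A(W)$ is a successive minimum of this norm, and it is not moderate. After shrinking $\Omega_0$, it exceeds $2^{\beta m}$ on $\Omega_0$ for a standard $\beta>0$. By Poincar\'e recurrence, there is an arbitrarily small $a<\beta/3$ such that $\Omega_0\cap S^{-a}\Omega_0$ has positive measure. On this set, \eqref{almostinv} gives
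$$|\gamma_a|_{W',W}\le2^{am},\qquad|\gamma_a^{-1}|_{W,W'}\le2^{am}.$$
By the choice of $a$, this has two consequences. First,
\begin{equation}\label{conj}
\gamma_a\mathcal A(W)\gamma_a^{-1}=\mathcal A(W').
\end{equation}
Second, if $\gamma_a$ and $\gamma_a^*$ occur with the same pair $(W,W')$, then $\gamma_a^{-1}\gamma_a^*\in\mathcal A(W)$.

We have $\I(\gamma_a|W,W')=a\hh>0$. So for some pair $(W,W')$, which we now fix, the number of elements of $\Gamma\cap\mathcal A(W)$ of norm at most $2^{2am}$ is not moderate. On the other hand, a number field of degree at most $n+1$ has $O(m^{n+1})$ units with all conjugates bounded by $2^{2am}$, uniformly in the field. Indeed, each unit cube in logarithmic space contains boundedly many units. Thus $\mathcal A(W)$ is not a field.

A simple unital subalgebra has the form $M_k(\mathcal D)$, where $\mathcal D$ is a division algebra and $k\dim\mathcal D$ divides $n+1$. Since $n+1$ is prime, it is a field or the full matrix algebra. Therefore $\mathcal A(W)$ is not simple.

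If its radical is nonzero, let $V$ be the sum of the images of the elements of the radical. Otherwise, let $V$ be one of the isotypic components of ${}^*\Q^{n+1}$. In both cases $V$ is proper and nonzero, and it is spanned by moderate integer vectors. In the first case this is linear algebra, since the radical is the kernel of the trace form. In the second case the center is generated by one moderate integer matrix $X$. The components are then the kernels of $p(X)$, where $p$ runs over the monic irreducible factors of the characteristic polynomial of $X$, and these have moderate coefficients. By \eqref{conj}, $\gamma_aV$ arises from $\mathcal A(W')$ in the same way.

Let $\mathbf w$ be a primitive integer multivector representing $V$. We have shown that $h\mathbf w$ and $g_{am}h\mathbf w=h'\gamma_a\mathbf w$ are both moderate. On this exterior power, $g_t$ is diagonal with entries $2^{ct}$, where $|c|\ge1/(n+1)$. Hence
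$$\|g_{am/2}h\mathbf w\|\le2^{-am/(2n+2)+o(m)}.$$
But this vector equals $(h\circ S^{a/2})\gamma_{a/2}\mathbf w$, which has norm at least $2^{-o(m)}$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:weak}
Let $0\le k\le n$, $b<1$ and $\vre>0$. There are a standard $c>0$ and an internal set $\mathcal G$ of cells such that $\{\hh>0,\ \xi_1\notin\mathcal G\}$ has measure less than $\vre$, and
$$\PP\big(\xi_1\in\mathcal G,\ \dist(\xi,W)\le2^{-bm}\big)\le2^{-cm}\quad\text{whenever }\dim W=k.$$
The same holds for $\ell$ in the dual space.
\end{lem}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Since $\I(\xi_1)=\hh$, for small standard $c_0>0$ the cells of probability at most $2^{-c_0m}$ cover $\{\hh>0\}$ up to measure less than $\vre/2$. Start with these cells and fix $c$. As long as some $W$ violates the required bound, remove all cells which meet its $2^{-bm}$-neighborhood. The process stops after at most $2^{cm}$ steps. If the removed mass is less than $\vre/2$ for some standard $c>0$, we are done.

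Otherwise, by overspill, the removed mass is at least $\vre/2$ for an infinitesimal $c$. We then obtain $\Omega_0$ and $W$ as in Lemma \ref{lem:irred}, with $\dim W=k$ and $\dist(\xi,W)=O(2^{-bm})$ on $\Omega_0$.

Let $a<b/20$. On $\Omega_0\cap S^{-a}\Omega_0$, the line $\xi'=\gamma_a\xi$ is within $2^{-(b-2a)m}$ of both $\gamma_aW$ and $W'$. Consider the event that, in addition, $\dist(\gamma_aW,W')>2^{-bm/2}$. Then some unit functional vanishes on $\gamma_aW$ and has norm greater than $2^{-bm/2}$ on $W'$. Its kernel $W''$ in $W'$ has dimension $k-1$ and depends only on $\Xi=(\gamma_a,W,W')$, and $\dist(\xi',W'')\le2^{-bm/4}$.

This event is null. Indeed, Lemmas \ref{lem:coding} and \ref{lem:linear} give
$$\I(\xi'_1|\Xi)\ge\I(\gamma_{a+1})-\I(\gamma_a)=\hh=\I(\xi'_1).$$
Let $\tilde c,\tilde{\mathcal G}$ be given by the induction hypothesis for $b/5$ and an arbitrarily small $\tilde\vre$. Almost surely $\PP(\xi'_1|\Xi)\le2^{\tilde cm/2}\PP(\xi'_1)$. The part of our event where this holds and $\xi'_1\in\tilde{\mathcal G}$ has probability at most $2^{-\tilde cm/2}$. The rest has measure less than $\tilde\vre$.

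Thus \eqref{almostinv} holds with $b/2$, contradicting Lemma \ref{lem:irred}.

For $\ell$, use $\ell=\gamma_a^\top\ell'$ in the dual space, together with $\I(\ell_1|\gamma_a)=\I(\ell_1)=\hh$. The same argument gives $\dist(\gamma_a^\top W',W)\le2^{-bm/2}$. Then $W^\perp$ satisfies \eqref{almostinv} with $b/4$.
\end{proof}

\begin{prop}\label{prop:decay}
There are standard $C,\kappa>0$ and an internal set $\Omega_1\subset\{\mathsf s\ge s\}$ of positive measure such that, for every standard $k\in\N$ and every hyperplane $W$,
$$\PP\big(\Omega_1\cap\{\dist(\xi,W)\le2^{-km}\}\big)\le2^{(C-\kappa k)m},$$
and likewise for $\ell$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:weak} to hyperplanes, with $b=1/2$ and small $\vre$. Put $\xi^{(i)}=\xi_1\circ S^i$. By Lemma \ref{lem:linear}, almost surely and for all $k$,
$$\PP(\xi^{(0)},\dots,\xi^{(k-1)})\le2^m\prod_{i<k}\PP(\xi^{(i)}).$$
By the ergodic theorem, almost surely on $\{\xi_1\in\mathcal G\}$ the indices $i$ with $\xi^{(i)}\in\mathcal G$ have positive density. Recall that $\hh\ge\mathsf s$. So there are standard $\theta,C_0>0$ and an internal set $\Omega_1$, filling most of $\{\mathsf s\ge s\}$, on which for every $k$ the displayed inequality holds and at least $\theta k-C_0$ indices $i<k$ have $\xi^{(i)}\in\mathcal G$.

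Suppose $\dist(\xi,W)\le2^{-km}$. Then for each $i<k$ the cell $\xi^{(i)}$ lies within $2^{-m/2}$ of $\gamma_iW$, where $\gamma_0=\Id$. This hyperplane is determined by the earlier cells. Given those cells, the admissible values of $\xi^{(i)}$ in $\mathcal G$ therefore have total probability at most $2^{-cm+o(m)}$. Summing over the $2^k$ possible sets of indices gives the bound $2^{k+m-c(\theta k-C_0)m+o(m)}$. For $\ell$, use $S^{-1}$, and intersect the two sets obtained.
\end{proof}

\section{Holonomy and the centralizer}\label{holo}

By Lemma \ref{lem:inv}, the matrix $\Phi(v,\lambda)$ roughly carries the values of $A$ allowed by the past onto the values of $A^+$ allowed by the future. We show that this forces these sets of values to be large. The use of holonomy around loops goes back to Dolgopyat \cite{Do}. Our analytic input is the method of Bourgain and Gamburd \cite{BG}, in a form which rests on de Saxc\'e's product theorem \cite{dS}.

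Let $L=\mathrm{PSL}(n,\R)$ and $D=\dim L=n^2-1$. Let $P_\delta$ be the $L^1$-normalized indicator of the $\delta$-ball about the identity of $L$, and let $H^{(\rho)}$ be the $\rho$-neighborhood of $H\subset L$. The following are the flattening lemma \cite[Lemma 4.1]{BIS} and the mixing inequality \cite[\S5]{BIS}.

\begin{thm}[Boutonnet, Ioana and Salehi Golsefidy]\label{thm:BIS}\
\begin{itemize}
\item[(i)] Given $\alpha,\kappa>0$, there is $\beta>0$ such that the following holds for small $\delta$. Let $\mu$ be a symmetric probability measure on $L$, supported within distance $\delta^{-\beta}$ of the identity, with $\|\mu*P_\delta\|_2\ge\delta^{-\alpha}$. Suppose $(\mu*\mu)(H^{(\rho)})\le\delta^{-\beta}\rho^\kappa$ for all $\rho\ge\delta$ and all proper closed connected subgroups $H$. Then $\|\mu*\mu*P_\delta\|_2\le\delta^\beta\|\mu*P_\delta\|_2$.
\item[(ii)] Given a compact subset of $L$, there are $C>0$ and $c\in(0,1)$ such that, for every unit vector $\psi\in L^2(L)$ supported in it, every $\varphi\in L^2(L)$ and every $\rho\in(0,1)$,
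$$\|\varphi*\psi\|_2\le C\|\varphi\|_2\big(\|P_\rho*\psi\|_2+\rho^c\big)^c.$$
\end{itemize}
\end{thm}

In the next statement $r=r(n)>0$ is a small constant, and $\GL(n,\R)$ acts on functions on itself by left translation.

\begin{prop}\label{prop:holo}
Given $\kappa,\vre>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $y^+,y^-$ be independent random variables with finitely many values. Let $v=v(y^+)$ and $\lambda=\lambda(y^-)$ have norm at most $r$. Let $\mathcal S(y^\pm)\subset\GL(n,\R)$ be nonempty unions of $\delta$-balls within distance $r$ of the identity, with $L^2$-normalized indicators $f_{y^\pm}$. Then one of the following fails.
\begin{itemize}
\item[(a)] For $\rho\ge\delta$, each of $v,\lambda$ lies in the $\rho$-neighborhood of any given affine hyperplane with probability at most $\delta^{-\eta}\rho^\kappa$.
\item[(b)] $\EE\langle\Phi(v,\lambda)f_{y^-},f_{y^+}\rangle\ge\delta^\eta$.
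\item[(c)] Every set $\{A\in\mathcal S(y^-):|\det A-e|\le\delta\}$, $e\in\R$, can be covered by $\delta^{-D+\vre}$ balls of radius $\delta$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (a), (b) and (c).

{\em Step 1: loops.} Let $y_0,y$ be independent copies of $y^-$, with rows $\lambda_0,\lambda$. Put $Q(v)=\Phi(v,\lambda)^{-1}\Phi(v,\lambda_0)$. By (b) and two applications of Cauchy--Schwarz,
\begin{align*}
\EE_{y_0,y}\|\EE_vQ(v)f_{y_0}\|_2^2&\ge\big(\EE\langle Q(v)f_{y_0},f_y\rangle\big)^2\\
&=\big(\EE_v\|\EE_y\Phi(v,\lambda)f_y\|_2^2\big)^2\ge\delta^{4\eta}.
\end{align*}
Fix $y_0$ for which the average over $y$ is at least $\delta^{4\eta}$, and put $f=f_{y_0}$. Let $\nu$ be the law of $R=Q(v')^{-1}Q(v)$, with $v,v',\lambda$ independent. Then $\nu$ is symmetric and $\langle\nu*f,f\rangle\ge\delta^{4\eta}$.

The homomorphism $A\mapsto(\operatorname{Ad}A,\log\det A)$ is injective near the identity. We use it to move $\nu$ and $f$ to $L\times\R$, and let $\bar\nu$ be the projection of $\nu$ to $L$. By the spectral theorem,
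\begin{equation}\label{power}
\langle\nu^{*k}*f,f\rangle\ge\delta^{4k\eta}\quad\text{for even }k.
\end{equation}

{\em Step 2: escape from subgroups.} Put $\theta=\lambda-\lambda_0$ and $z=v/(1-\lambda v)$, and define $z'$ from $v'$ in the same way. By \eqref{Phi}, $Q(v)\propto\Id+z\theta$. Therefore
$$R\propto\Id+u\theta,\qquad u=(\Id+z'\theta)^{-1}(z-z').$$
Since $u\theta$ has rank at most one, direct expansion gives
\begin{equation}\label{bracket}
RXR^{-1}-R^{-1}XR=\frac{2+\theta u}{1+\theta u}\,[u\theta,X]\quad\text{for every matrix }X.
\end{equation}
Let $H<L$ be proper, closed and connected. We may assume that its Lie algebra $\mathfrak h$ is nonzero. Then $\mathfrak h$ is not an ideal. By compactness of the Grassmannian, there are unit vectors $X\in\mathfrak h$ and $X'\perp\mathfrak h$ such that $\langle[u\theta,X],X'\rangle=\theta\Lambda u$, where the matrix $\Lambda$ has $\|\Lambda\|\gg1$ uniformly in $H$.

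Suppose $\operatorname{Ad}R\in H^{(\rho)}$ with $\rho$ small. Then \eqref{bracket} gives $|\theta\Lambda u|\ll\rho$. If $\|\theta\Lambda\|\le\rho^{1/2}$, then $\lambda$ is within $O(\rho^{1/2})$ of a fixed affine hyperplane. Otherwise $z$ is within $O(\rho^{1/2})$ of an affine hyperplane depending only on $\lambda$ and $v'$. The same is then true of $v$, because $z\mapsto v$ is projective. By (a),
$$\bar\nu(H^{(\rho)})\ll\delta^{-\eta}\rho^{\kappa/2}.$$
Now take two samples $R_1,R_2$ with the same $\lambda,v'$ and independent $v$. The element $R_1^{-1}R_2$ again has law $\nu$. By Cauchy--Schwarz, $\bar\nu(gH^{(\rho)})^2\le\bar\nu(H^{(O(\rho))})$ for $g$ in a bounded set. Hence for each fixed $k$,
$$\bar\nu^{*k}(H^{(\rho)})\ll_k\delta^{-\eta/2}\rho^{\kappa/4}\qquad(\rho\ge\delta).$$
Initially $\|\bar\nu*P_\delta\|_2\ll\delta^{-D/2}$. So for any $\alpha>0$, iterating Theorem \ref{thm:BIS}(i) gives an even $k=k(\alpha,\kappa)$ such that, for small $\eta$ and $\delta$,
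\begin{equation}\label{flat}
\|\bar\nu^{*k}*P_\delta\|_2\le\delta^{-\alpha}.
\end{equation}

{\em Step 3: mixing.} Let $\tilde f$ be obtained from $f$ by enlarging $\mathcal S(y_0)$ to an $O(\delta)$-neighborhood, so that $f\le P_\delta*\tilde f$ and $\|\tilde f\|_2\asymp1$. Here $P_\delta$ acts in the variable $L$. Take Fourier transforms in the variable $\R$. At each frequency, $\nu^{*k}*P_\delta$ becomes a function on $L$ bounded in modulus by $\bar\nu^{*k}*P_\delta$. Apply Theorem \ref{thm:BIS}(ii) at each frequency, and integrate using Plancherel's theorem and Jensen's inequality. With \eqref{power} and \eqref{flat}, this gives
$$\delta^{4k\eta}\le\|\nu^{*k}*P_\delta*\tilde f\|_2\ll\delta^{-\alpha}\big(\|P_\rho*\tilde f\|_2+\rho^c\big)^c.$$
By (c), the support of $\tilde f$ meets each coset of $L$ in a set of measure $O(\delta^\vre)$. Young's inequality on each coset gives $\|P_\rho*\tilde f\|_2\ll\rho^{-D/2}\delta^{\vre/2}$. Choose $\rho=\delta^{\vre/(2D)}$ and $\alpha=c^2\vre/(4D)$. We obtain $\delta^{4k\eta}\ll\delta^\alpha$, which is false for $\eta<\alpha/(4k)$ and small $\delta$.
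\end{proof}

We return to $\Omega$, and write $e=\det A$.

\begin{prop}\label{prop:full}
For every $\vre>0$ and every sufficiently large integer $a$,
$$\I(A_a|Y^-,Y^+,e_a)\ge(D-2\vre)a\quad\text{almost surely on }\Omega_1.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:inv} and (I2), conditioning $Y^+$ on any part of $(Y^-,A_a,e_a)$ leaves its information unchanged. The same holds for $Y^-$ and $(Y^+,A^+_a)$. So by (I1) the left-hand side equals $\I(A_a|Y^-,e_a)$. Using also \eqref{Phi}, we get
\begin{equation}\label{equal}
\begin{gathered}
\I(Y^+|Y^-)=\I(Y^+),\\
\I(A_a|Y^-)=\I(A_a|Y^-,Y^+)=\I(A^+_a|Y^-,Y^+)=\I(A^+_a|Y^+).
\end{gathered}
\end{equation}
Suppose the proposition fails. Take an internal subset of $\Omega_1$ of positive measure on which $\I(A_a|Y^-,e_a)<(D-2\vre)a$ and \eqref{equal} hold everywhere. Split it according to $F_0$ and the dyadic size of $\PP(A_a|Y^-)$. One part $\Omega_2$ has $\PP(\Omega_2)\ge2^{-o(m)}$. On it, the conditional probabilities in the second line of \eqref{equal} all equal $2^{o(m)}p$, for a single number $p$.

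Put $\delta=2^{-am}$. Let $y^\pm$ be independent, with the laws of $Y^\pm$ conditioned on $\Omega_2$. Let $v(y^+)$ and $\lambda(y^-)$ be the centers of the corresponding cells. Let $\mathcal S(y^-)$ be the $\delta$-neighborhood of the set of values of $A$ on $\Omega_2\cap\{Y^-=y^-\}$. Define $\mathcal S(y^+)$ in the same way from $A^+$, using a $C_1\delta$-neighborhood with $C_1$ a large constant. These sets have volume at most $2^{o(m)}\delta^{n^2}/p$. We check (a), (b) and (c) of Proposition \ref{prop:holo}, which gives a contradiction by transfer.

Since $F_0$ is constant on $\Omega_2$, Proposition \ref{prop:decay} bounds the probabilities in (a) by $2^{C'm}\rho^\kappa$, with $C'$ independent of $a$. So (a) holds once $a>C'/\eta$. Property (c) holds because $\PP(A_a|Y^-,e_a)\ge\delta^{D-2\vre}$ on $\Omega_2$.

For (b), discard the values of $Y^+$ and of $Y^-$ whose probability given $\Omega_2$ is less than a quarter of their unconditional probability. At least half of $\Omega_2$ remains. Let $\mathcal N(y^+,y^-)$ be the number of cells $A_a$ which occur there with $Y^\pm=y^\pm$. By \eqref{equal},
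$$\tfrac12\PP(\Omega_2)\le2^{o(m)}p\,\EE\,\mathcal N(y^+,y^-).$$
By \eqref{Phi}, the set $\Phi(v,\lambda)\mathcal S(y^-)\cap\mathcal S(y^+)$ has volume $\gg\delta^{n^2}\mathcal N(y^+,y^-)$. So the expectation in (b) is at least $2^{-o(m)}p\,\EE\,\mathcal N\ge2^{-o(m)}$.
\end{proof}

What remains is the transversality argument behind Marstrand's theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\vre>0$, take $a$ as in Proposition \ref{prop:full}, and put $\delta=2^{-am}$. By \eqref{cylinder} and Lemma \ref{lem:coding}, the pair $(t,w_t)$ determines
$$\Theta=\big(t,\ w_t,\ Y^-,\ A_a,\ (z+A\zeta)_a\big).$$
Choose $\omega,\omega^*\in\Omega$ with the same value of $\Theta$, conditionally independent given $\Theta$. Both lie in $\Omega_1$ with probability at least $\PP(\Omega_1)^2$, and we work on this event.

For every $b$ we have $\I(\zeta^*_b|\omega)=b\,\mathsf s(\omega^*)\ge bs>0$. In particular $\I(Y^{+*}|\omega)\ge as$. Moreover, by (I3), almost surely $\|\zeta-\zeta^*\|\ge2^{-bm}$ for every $b$.

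Since the two points share $\Theta$,
$$A(\zeta-\zeta^*)=z^*-z+O(\delta).$$
The triple $(Y^-,Y^+,Y^{+*})$ specifies $\zeta,\zeta^*,z,z^*$ up to $O(\delta)$. As $n\ge2$, the map $A\mapsto(Au,\det A)$ is a submersion near the identity, uniformly over unit vectors $u$. So by (I3),
$$\I(A_a|Y^-,Y^+,e_a,Y^{+*})\le(D-n)a.$$
Now expand $\I(A_a,Y^{+*}|Y^-,Y^+,e_a)$ by (I1) in both orders. Proposition \ref{prop:full}, (I2) and Lemma \ref{lem:linear} give
$$(D-2\vre)a+as\le\I(Y^{+*})+(D-n)a\le(\sigma+d)a+(D-n)a.$$
Thus $s\le d+\sigma-n+2\vre$. For small $\vre$ this contradicts \eqref{contra}.
\end{proof}

\section{Constructing points on submanifolds}\label{construct}

Primality plays no role in this section. We alternate between approaching a rational hyperplane and branching freely. Very well approximable points are then excluded by the nondivergence argument of \cite[\S4]{KW}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
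{\em Reduction to curves.} In a convex coordinate patch of $M$, choose a polynomial arc whose image lies in no hyperplane. The first $n$ derivatives of the image curve are independent at some point. Small translates of a short subarc near that point have the same property, and they foliate an open set. By Marstrand's slicing lemma \cite[Corollary 7.12]{Fa}, it suffices to obtain dimension $1/(n+1)$ on a curve $\ff$ with $\ff',\dots,\ff^{(n)}$ independent.

Restrict $\ff$ to a short interval. For every nonconstant affine $\psi$, the function $\psi\circ\ff$ then takes each value at most $n$ times. By \cite[Proposition 3.4]{KM}, there are $C,\alpha>0$ such that for every subinterval $U$,
\begin{equation}\label{good}
\big|\{r\in U:|\psi(\ff(r))|<\vre\sup\nolimits_U|\psi\circ\ff|\}\big|\le C\vre^\alpha|U|.
\end{equation}

{\em The Cantor set.} To {\em $k$-split\/} an interval means to cut it into $2^k$ equal parts and keep every fourth part. Start with a very short interval in the interior of the domain. Given an interval $U$ of length $2^{-t}$ and center $r_U$, put $y=g_t\bar\tau(\ff(r_U))$. For $r\in U$ we have $g_t\bar\tau(\ff(r))=\tau(u(r))y$, where $u(r)=2^t(\ff(r)-\ff(r_U))$ is bounded. A step of order $j\ge4$ is defined as follows.

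\begin{itemize}
\item[a.] If $y\notin K_{2^{-j}}$, then $j$-split $U$. During $[t,t+j]$, the lattice attached to any $r\in U$ has a nonzero vector of length $O(2^{-j/2})$.
\item[b.] Otherwise the dual lattice of $y$ has covering radius $O_j(1)$. Choose a vector $(\theta,\theta_0)$ in it near a large multiple of $(\ff'(r_U),0)$. We can arrange that its norm is $O_j(1)$ and that $\theta_0-\theta u(r)$ vanishes at a point $r_0$ in the middle half of $U$. Then $T_j$-split the interval with center $r_0$ and length $2^{-t-nT_j}$. For $r$ in that interval, the dual lattice at time $t+t'$ contains
$$\big(2^{-t'/(n+1)}\theta,\ 2^{nt'/(n+1)}(\theta_0-\theta u(r))\big).$$
This vector is shorter than $2^{-j}$ for all $t'\in[0,(n+1)T_j]$ outside a set of length $O_j(1)$. We choose $T_j\ge j$ so large that this length is at most $T_j/j$.
\end{itemize}

To an interval of length $2^{-t}$ apply a step of order $j(t)$, where $j(t)$ increases to infinity so slowly that $T_{j(t)}=o(t)$. Every point $r$ of the resulting Cantor set has $\ff(r)\in\Sav$. Let $\nu$ be the measure which divides mass equally at each step. A step which shrinks lengths by $2^{-l}$ has $l\ge j$ and produces at least $2^{l/(n+1)-2}$ intervals. Each interval is separated from the rest of the set by at least its own length. Hence every set of positive $\nu$-measure has dimension at least $1/(n+1)$.

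{\em Almost no point is very well approximable.} For $t\in\N$, stop the construction at the first intervals of length at most $2^{-t}$, and spread their mass uniformly. Call the resulting measure $\nu_t$. The steps used have at least two children, and their branching numbers and ratios are bounded in terms of $j=j(t)$. So $\nu_t$ is doubling, and
$$\nu_t(U'\cap U)\le C_j(|U'|/|U|)^{\beta_j}\nu_t(U)$$
for all intervals $U',U$ with $U$ centered in the support. The doubling constant and $C_j,\beta_j>0$ depend only on $j$.

The set in \eqref{good} has boundedly many components. It follows that the functions $\psi\circ\ff$ are $(C'_j,\alpha_j)$-good for $\nu_t$, in the sense of \cite[\S4]{KW}. The covolume of a rational subspace under $g_t\tau(\ff(r))$ is the norm of a vector of such functions, so it is good too. Since $\ff_*\nu$ gives no mass to hyperplanes, \cite[Lemma 4.4]{KW} shows that for large $t$ each of these covolumes has supremum at least $1$ on $\operatorname{supp}\nu\subset\operatorname{supp}\nu_t$. These are the hypotheses of the quantitative nondivergence theorem \cite[Theorem 4.3]{KLW}. It gives
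$$\nu_t\{r:g_t\bar\tau(\ff(r))\notin K_\vre\}\le C''_j\vre^{\alpha_j}\qquad(0<\vre<1).$$
Points in the same stopping interval give lattices at bounded distance, so the same estimate holds for $\nu$ with a larger $C''_j$.

Take $\vre=2^{-\sqrt t}$, and let $j(t)$ grow so slowly that these bounds are summable. By the Borel--Cantelli lemma, $\Delta(g_t\bar\tau(\ff(r)))=O(\sqrt t)$ for $\nu$-almost every $r$. For such $r$ we have $\ff(r)\notin\VWA$. The last assertion of the theorem follows from Theorem \ref{thm:sing}.
\end{proof}

\begin{remark}\rm
Our upper bounds say nothing about singular vectors which are very well approximable. In particular, \cite[Problem 6]{BCC} remains open. Theorem \ref{thm:sing} does show that the dimension asked for there is carried by $\VWA$, since the other singular vectors in $\mathcal C\times\mathcal C$ form a set of strictly smaller dimension than $\mathcal C\times\{0\}$.
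\end{remark}

\begin{remark}\rm
When $n+1$ is composite, the algebra in Lemma \ref{lem:irred} may be a matrix algebra over a number field. This corresponds to trajectories which follow an intermediate closed orbit in $G/\Gamma$. We do not treat this case, nor the unequal weights considered in \cite{KW}.
\end{remark}

\begin{thebibliography}{KKLM}
\bibitem[AG]{AG} G. Aggarwal and A. Ghosh, {\em On the packing dimension of weighted singular matrices on fractals}, Adv. Math. {\bf 493} (2026), 110931.
\bibitem[AV]{AV} A. Avila and M. Viana, {\em Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. {\bf 181} (2010).
\bibitem[BG]{BG} J. Bourgain and A. Gamburd, {\em On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. {\bf 171} (2008).
\bibitem[BIS]{BIS} R. Boutonnet, A. Ioana and A. Salehi Golsefidy, {\em Local spectral gap in simple Lie groups and applications}, Invent. Math. {\bf 208} (2017); arXiv:1503.06473.
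\bibitem[BCC]{BCC} Y. Bugeaud, Y. Cheung and N. Chevallier, {\em Hausdorff dimension and uniform exponents in dimension two}, Math. Proc. Cambridge Philos. Soc. {\bf 167} (2019).
\bibitem[C]{C} Y. Cheung, {\em Hausdorff dimension of the set of singular pairs}, Ann. of Math. {\bf 173} (2011).
\bibitem[CC]{CC} Y. Cheung and N. Chevallier, {\em Hausdorff dimension of singular vectors}, Duke Math. J. {\bf 165} (2016).
\bibitem[Da]{Da} S. G. Dani, {\em Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. {\bf 359} (1985).
\bibitem[Do]{Do} D. Dolgopyat, {\em On decay of correlations in Anosov flows}, Ann. of Math. {\bf 147} (1998).
\bibitem[Fa]{Fa} K. Falconer, {\em Fractal geometry}, second edition, Wiley, 2003.
\bibitem[Fu]{Fu} H. Furstenberg, {\em Intersections of Cantor sets and transversality of semigroups}, in: Problems in Analysis, Princeton Univ. Press, 1970.
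\bibitem[HS]{HS} M. Hochman and P. Shmerkin, {\em Local entropy averages and projections of fractal measures}, Ann. of Math. {\bf 175} (2012).
\bibitem[KKLM]{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, {\em Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. {\bf 133} (2017).
\bibitem[Kh]{Kh} O. Khalil, {\em Singular vectors on fractals and projections of self-similar measures}, Geom. Funct. Anal. {\bf 30} (2020).
\bibitem[KP]{KP} T. Kim and J. Park, {\em Weighted singular vectors in common-base self-similar sets}, arXiv:2608.15845.
\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, {\em On fractal measures and Diophantine approximation}, Selecta Math. {\bf 10} (2004).
\bibitem[KM]{KM} D. Kleinbock and G. A. Margulis, {\em Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. {\bf 148} (1998).
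\bibitem[KMW]{KMW} D. Kleinbock, N. Moshchevitin and B. Weiss, {\em Singular vectors on manifolds and fractals}, Israel J. Math. {\bf 245} (2021).
\bibitem[KW]{KW} D. Kleinbock and B. Weiss, {\em Friendly measures, homogeneous flows and singular vectors}, Contemp. Math. {\bf 385} (2005); arXiv:math/0506513.
\bibitem[Le]{Le} F. Ledrappier, {\em Positivity of the exponent for stationary sequences of matrices}, in: Lecture Notes in Math. {\bf 1186}, Springer, 1986.
\bibitem[Lo]{Lo} P. Loeb, {\em Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. {\bf 211} (1975).
\bibitem[dS]{dS} N. de Saxc\'e, {\em A product theorem in simple Lie groups}, Geom. Funct. Anal. {\bf 25} (2015).
\bibitem[SY]{SY} N. Shah and P. Yang, {\em An upper bound of the Hausdorff dimension of singular vectors on affine subspaces}, arXiv:2311.05834.
\bibitem[Sh]{Sh} P. Shmerkin, {\em On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. {\bf 189} (2019).
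\bibitem[SU]{SU} P. Shmerkin and S. Usuki, {\em Markov-driven self-similar measures and non-homogeneous slicing}, arXiv:2611.00962.
\bibitem[SW]{SW} D. Simmons and B. Weiss, {\em Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. {\bf 216} (2019).
\bibitem[Wu]{Wu} M. Wu, {\em A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. {\bf 189} (2019).
\end{thebibliography}

\end{document}
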